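\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\grad}{\nabla}
\newcommand{\lap}{\triangle}
\newcommand{\hl}{(-\triangle)^{1/2}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\I}{\mathrm{I}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\title{On the sharp condition for differentiability in the Hamilton-Jacobi equation with critical fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Hamilton-Jacobi equation with diffusion $\hl$ has classical $C^1$ solutions whenever the Hamiltonian is locally $C^{1/2}$. In dimension two or more this fails for every smaller exponent. More precisely, a concave modulus of continuity $\rho$ for the Hamiltonian forces the gradient of the solution to be continuous if and only if $\int_0^1\rho(r)^{-2}\dd r=\infty$ and $\int_0^1\rho(r)r^{-1}\dd r<\infty$. For $C^\beta$ Hamiltonians we find the optimal modulus of continuity of the gradient. In dimension one the gradient is continuous for every continuous Hamiltonian.
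\end{abstract}

\section{Introduction}

We study the equation
\begin{equation}\label{e:hj}
u_t+H(\grad u)+\hl u=0\qquad\text{in }\R^n\times(0,\infty),
\end{equation}
with bounded Lipschitz initial data and a Hamiltonian $H$ which need not be convex. The question is how much regularity $H$ must have for the solution to be differentiable.

Suppose first that $H$ is smooth. A diffusion of order greater than one gives smooth solutions \cite{I,DI}, while for orders less than one the gradient can become discontinuous \cite{KNS}. The critical case \eqref{e:hj} was settled by Silvestre \cite{S}, who proved that $u\in C^{1,\alpha}$ for every locally Lipschitz $H$. His H\"older estimate was later extended to more general kernels in \cite{CD,SS}. For further regularity results for critical equations with first order terms, see \cite{B,BC,DJZ,BQT}. In all the differentiability results that we know, the first order term is locally Lipschitz in $\grad u$. This makes the drift $DH(\grad u)$ of the linearized equation bounded.

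In this article we remove that assumption and find what replaces it. Suppose that $|H(p)-H(q)|\le\rho(|p-q|)$, with $\rho$ concave. We prove in Theorem \ref{t:gradient} that $\grad u$ is continuous for $t>0$ if
\begin{align}
\int_0^1\frac{\dd r}{\rho(r)^2}&=\infty,\label{e:yw}\\
\int_0^1\frac{\rho(r)}{r}\dd r&<\infty.\label{e:dini}
\end{align}
Conversely, if $n\ge2$ and either condition fails, an explicit Hamiltonian with modulus $\rho$ has a solution which starts smooth and is not $C^1$ at time one (Theorem \ref{t:examples}). In dimension one no condition is needed: $u_x$ is continuous for every continuous $H$ (Theorem \ref{t:oned}).

For $H\in C^\beta$ the threshold is therefore $\beta=1/2$, with the endpoint included. For $\rho(r)=r^{1/2}|\log r|^a$ near zero, it is $a=1/2$. When $1/2\le\beta<1$ the solution need not be $C^{1,\alpha}$ for any $\alpha>0$. We show that the optimal modulus of continuity of $\grad u$ is, up to a constant and for small $r$,
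\begin{equation}\label{e:omega}
\omega_\beta(r)=|\log r|^{-\frac{2\beta-1}{1-\beta}}\quad\text{if }\tfrac12<\beta<1,\qquad
\omega_{1/2}(r)=\frac1{\log|\log r|}.
\end{equation}

If \eqref{e:yw} holds and $\rho(r)\le Kr^\gamma$ near zero for some $\gamma>0$, then $u_t$ is continuous as well and \eqref{e:hj} holds at every point (Theorem \ref{t:c1}). So among H\"older moduli, and for $n\ge2$, condition \eqref{e:yw} is necessary and sufficient for classical solvability. We do not know whether the continuity of $u_t$ follows from \eqref{e:yw} and \eqref{e:dini} alone.

Theorems \ref{t:gradient} and \ref{t:c1} hold for all the operators of Isaacs type considered in \cite{S}. That is, they apply to
\begin{equation}\label{e:general}
u_t+H(\grad u)=\I u:=\sup_i\inf_j\left(c^{ij}+b^{ij}\cdot\grad u+\int_{\R^n}\frac{u(x+w)-u(x)}{|w|^{n+1}}a^{ij}(w)\dd w\right),
\end{equation}
where $\I0$ is finite, $|b^{ij}|\le A$, and the $a^{ij}$ are even with $0<\lambda\le a^{ij}\le\Lambda$.

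Let us explain the proof. The equation cannot be differentiated. An increment $v=u(\cdot+z,\cdot)-u$ satisfies
\[ |v_t+\hl v|\le\rho(|\grad v|), \]
but the corresponding inequality for $v/|z|$ becomes empty as $z\to0$. So we estimate all the increments at once. We bound $(v(x)-v(y))/|z|$ by a barrier which increases slightly as $|z|$ decreases. An increment with step $Nz$ is the sum of $N$ increments with step $z$. At a point where the barrier is touched, the better bound for the long steps forces the short increment to fall away from its maximum quickly. The nonlocal operator turns this into extra dissipation. Conditions \eqref{e:yw} and \eqref{e:dini} are what it takes for this dissipation to dominate the Hamiltonian for all $z$, with a bounded barrier.

The argument builds on the two point maximum principles of Ishii and Lions \cite{IL} and of Kiselev, Nazarov and Volberg \cite{KNV}. Comparing increments with different steps is a classical device (see \cite[section 5.3]{CC}), which we use here inside the maximum principle. Condition \eqref{e:yw} has the same form as the Yamada-Watanabe condition for stochastic differential equations \cite{YW}, although we make no use of that theory. Our singular examples are modeled on $x_1x_2/|x|$, a function which appears in counterexamples for local elliptic problems in \cite{MS,LL}. Odd barriers were used to prove loss of continuity for linear equations in \cite{SVZ}.

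Section \ref{s:prelim} reduces the regularity theorems to a priori estimates, and section \ref{s:maximal} contains two consequences of ellipticity. The main step is Lemma \ref{l:key}, in section \ref{s:osc}. We derive the regularity theorems in section \ref{s:c1}, treat dimension one in section \ref{s:oned}, and construct the examples in section \ref{s:examples}.

\section{Preliminaries}\label{s:prelim}

A \emph{modulus} is a concave increasing bijection $\rho$ of $[0,\infty)$. We write $\sigma=\rho^{-1}$. We often use that $\rho(\theta r)\ge\theta\rho(r)$ for $\theta\le1$ and $\rho(\theta r)\le\theta\rho(r)$ for $\theta\ge1$. The initial data $u_0$ is bounded and $L$-Lipschitz, $H$ is continuous, and
\begin{equation}\label{e:H}
|H(p)-H(q)|\le\rho(|p-q|)\qquad\text{for }|p|,|q|\le L.
\end{equation}
Every continuous $H$ satisfies \eqref{e:H} for some modulus. By a \emph{solution} we mean a continuous viscosity solution which is bounded for bounded $t$ and uniformly Lipschitz in $x$.

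When $H$ is Lipschitz it can be absorbed in $\I$, and we have the following result.

\begin{thm}[Silvestre \cite{S}]\label{t:S}
Let $H$ be globally Lipschitz. Then the comparison principle holds for bounded sub and supersolutions of \eqref{e:general}, and there is a unique solution with initial data $u_0$. It is $L$-Lipschitz in $x$. For every $t_0>0$, the functions $u_t$ and $\grad u$ are bounded and H\"older continuous in $\R^n\times[t_0,\infty)$, and the equation holds pointwise.
\end{thm}

For a continuous $H$, take $L'\ge L$ and compose $H$ with the projection onto $\overline{B_{L'}}$. This does not affect $L'$-Lipschitz solutions. Let $H_j$ be radial mollifications of this Hamiltonian, and let $u_j$ be the corresponding solutions. By comparison, $|u_j-u_k|\le t\norm{H_j-H_k}_{L^\infty}$. Hence $u_j$ converges to an $L$-Lipschitz solution of \eqref{e:general}. Any $L'$-Lipschitz solution $u$ satisfies $|u-u_j|\le t\norm{H-H_j}_{L^\infty}$, so the solution is unique.

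From now on $L'=L$, so that $H_j$ satisfies \eqref{e:H} for all $p,q\in\R^n$. We call a solution \emph{regular} if its Hamiltonian is smooth, is bounded together with its derivatives, and satisfies \eqref{e:H} for all $p,q$. It is enough to prove estimates for regular solutions which depend on $H$ only through $\rho$. Any sequence of space translates of a regular solution has a subsequence which converges locally uniformly to a regular solution of the same equation.

In sections \ref{s:maximal} to \ref{s:oned} we replace $\rho(r)$ by $\rho(r)+(1+A)r$, so that $\rho(r)\ge r$. The two functions are comparable on bounded intervals, so none of our hypotheses is affected. A constant is \emph{universal} if it depends only on $n$, $\lambda$ and $\Lambda$. We fix a smooth non increasing function $\chi$ with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$.

\section{Maximal operators and increments}\label{s:maximal}

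Let $\delta f(x,w)=f(x+w)+f(x-w)-2f(x)$. As in \cite{S}, we define
\[ M^+f(x)=\sup_{\lambda\le a\le\Lambda}\frac12\int_{\R^n}\frac{\delta f(x,w)}{|w|^{n+1}}a(w)\dd w,\qquad M^-f=-M^+(-f). \]
An \emph{increment} of a regular solution $u$ is a function $v(x,t)=u(x+z,t+s)-u(x,t)$, with $z\in\R^n$ and $s\ge0$. Subtracting the two equations gives
\begin{equation}\label{e:increment}
M^-v-\rho(|\grad v|)\le v_t\le M^+v+\rho(|\grad v|).
\end{equation}

\begin{lemma}[from space to time]\label{l:time}
Let $v$ be an increment and $t,h,m>0$. If $|v(x+w,t)-v(x,t)|\le mh^{1/4}|w|^{3/4}$ for all $w$, then $|v(x,t+h)-v(x,t)|\le Ch\rho(m)$, with $C$ universal.
\end{lemma}

\begin{proof}
The function $f(w)=mh(1+|w/h|^2)^{3/8}$ satisfies $|\grad f|\le m$ and $M^+f\le Cm\le C\rho(m)$. Hence $v(x,t)+f(y-x)+(C+2)\rho(m)(s-t)$ is a strict supersolution of the second inequality in \eqref{e:increment}, as a function of $(y,s)$. It lies strictly above $v$ for $s=t$ and for large $|y|$, so it stays above $v$. We evaluate at $(x,t+h)$ and repeat with $-v$.
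\end{proof}

Let $r=|x-y|$. The increment $v=u(\cdot+y-x,\cdot)-u$ satisfies $|v(x+w,t)-v(x,t)|\le2L\min(r,|w|)$. So we can take $m=2L(r/h)^{1/4}$, and we get
\begin{equation}\label{e:mixed}
|u(x,t+h)-u(x,t)-u(y,t+h)+u(y,t)|\le C\rho(2L)\,h^{3/4}r^{1/4}\qquad\text{if }h\le r.
\end{equation}

In the next lemma $\varphi(r,t)$ is smooth for $r>0$, non decreasing in $r$, and $0\le\varphi\le C(1+r^{1/2})$. For a vector $\xi$ we write $\varphi(\xi)=\varphi(|\xi|,t)$.

\begin{lemma}[contact inequality]\label{l:contact}
Let $v$ be an increment. Assume that $v(x',t')-v(y',t')\le\varphi(|x'-y'|,t')$ for all $x'\ne y'$ and all $t'\le t$ close to $t$, with equality at $(x,y,t)$. Let $\xi=x-y$ and, at time $t$,
\begin{gather*}
G_1(w)=\varphi(\xi+w)-v(x+w)+v(y),\qquad G_2(w)=\varphi(\xi-w)-v(x)+v(y+w),\\
\mathcal D=\int_{\R^n}\frac{G_1(w)+G_2(w)}{|w|^{n+1}}\dd w,\qquad
\mathcal N=\int_{\R^n}\frac{|\delta\varphi(\xi,w)|}{|w|^{n+1}}\dd w.
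\end{gather*}
Then $G_1,G_2\ge0$ and
\[ \lambda\mathcal D\le|\varphi_t|+2\rho(\varphi_r)+\Lambda\mathcal N, \]
where the derivatives are evaluated at $(|\xi|,t)$.
\end{lemma}

\begin{proof}
The inequalities $G_i\ge0$ are part of the hypothesis. We have
\begin{align*}
\delta v(x,w)&=\delta\varphi(\xi,w)-G_1(w)-G_1(-w),\\
\delta v(y,w)&=-\delta\varphi(\xi,w)+G_2(w)+G_2(-w).
\end{align*}
Therefore $M^+v(x)-M^-v(y)\le\Lambda\mathcal N-\lambda\mathcal D$. Also $|\grad v(x)|=|\grad v(y)|=\varphi_r$ and $v_t(x)-v_t(y)\ge\varphi_t$. The lemma follows from \eqref{e:increment}.
\end{proof}

We will estimate $\mathcal N$ term by term. A term $r^{1/2}$ in $\varphi$ contributes $C|\xi|^{-1/2}$, by scaling. A term $f(r)$ with $|rf'|+|r^2f''|\le m$ on $(0,\infty)$ contributes at most $Cm/|\xi|$. This follows from Taylor's formula for $|w|\le|\xi|/2$, and from $|f(r')-f(r)|\le m|\log(r'/r)|$ for the other values of $w$.

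\section{The diminish of oscillation lemma}\label{s:osc}

The barrier is built from a sequence $q_k$, which measures how much it grows from one dyadic step to the next. The universal constant $c_0\in(0,1/2)$ below is fixed in the proof of Lemma \ref{l:key}.

\begin{definition}
Let $0<\eps\le L$. A number $\mu>0$ is \emph{admissible} for $\eps$ if there are numbers $q_k\ge0$, for $k\ge0$, such that
\begin{gather}
\mu+\sum_kq_k\le c_0\eps,\label{e:adm1}\\
\rho\big(2^{-k}(q_k+\mu)\big)\le c_0s_k\quad\text{for all }k\ge0,\qquad\text{where }s_k=2^{-k}\Big(\eps+\sum_{j<k}2^jq_j\Big).\label{e:adm2}
\end{gather}
\end{definition}

\begin{lemma}[diminish of oscillation]\label{l:key}
Let $\mu$ be admissible for $\eps$, and let $\kappa=(\mu/2L)^2e^{-3\eps/\mu}$. Let $u$ be a regular solution and $t_0,R>0$. If
\[ |\grad u(x,t)-\grad u(y,t)|\le4\eps\qquad\text{for }|x-y|\le R,\ t\ge t_0, \]
then
\[ |\grad u(x,t)-\grad u(y,t)|\le2\eps\qquad\text{for }|x-y|\le\kappa R,\ t\ge t_0+R. \]
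\end{lemma}

\begin{proof}
All constants $c$, $C$ in this proof are universal and independent of $c_0$. For $x\ne y$, $z\ne0$ and $t_0<t\le t_0+R$, let
\[ W_z(x,y)=u(x+z,t)-u(x,t)-u(y+z,t)+u(y,t), \]
and write $h=|z|$, $r=|x-y|$, $\tau=h/r$ and $\zeta=r/(t-t_0)$. For $0<\delta\le\mu$ we define
\[ \psi(\tau)=\sum_{k\ge0}(q_k+\delta)\chi(2^k\tau),\qquad
\Phi(h,r,t)=\eps+\mu\log(1+\zeta/\kappa)+2L\zeta^{1/2}+\psi(\tau). \]
We claim that
\begin{equation}\label{e:claim}
W_z(x,y)\le h\,\Phi(h,r,t).
\end{equation}
Assume this for the moment. We take $t=t_0+R$ and $r\le\kappa R$, let $\delta\to0$, and then let $h\to0$. We get $|\grad u(x,t)-\grad u(y,t)|\le\eps+2\mu+\sum q_k\le2\eps$. Since $t_0$ can be replaced by any later time, the lemma follows.

\emph{Step 1. The contact point.} For some $C_u,\alpha>0$ depending on $u$, we have
\[ W_z/h\le\min\{2L,\ 2L/\tau,\ C_ur^\alpha\}. \]
Moreover $\psi(0+)=\infty$. So wherever $W_z/h-\Phi\ge-\eps/2$, we have $r\le t-t_0\le R$, and both $r$ and $\tau$ stay in a compact subset of $(0,\infty)$. If \eqref{e:claim} fails, there is therefore a first time $t>t_0$ at which $\sup_{x,y,z}(W_z/h-\Phi)=0$. After replacing $u$ by a limit of space translates, we can assume that this supremum is attained at some $(x,y,z)$.

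At this point $\Phi=W_z/h\le4\eps$, because $r\le R$. Thus $\zeta\le\kappa e^{3\eps/\mu}$, which means that $2L\zeta^{1/2}\le\mu$. We apply Lemma \ref{l:contact} to $v=u(\cdot+z,\cdot)-u$ and $\varphi=h\Phi(h,\cdot,\cdot)$. Every term will be compared with
\[ \Gamma=\tau\left(\eps+\int_\tau^\infty\frac{|\psi'(s)|}{s}\dd s\right). \]

\emph{Step 2. Upper bound for $\mathcal D$.} By \eqref{e:adm1}, $|s\psi'(s)|+|s^2\psi''(s)|\le Cc_0\eps$ for all $s$. Also $|\varphi_t|\le2\mu h/(t-t_0)\le2\mu\tau$. Hence
\begin{equation}\label{e:N}
|\varphi_t|+\mathcal N\le Cc_0\tau\eps.
\end{equation}
If $2^{-k-1}<\tau\le2^{-k}$ with $k\ge0$, then $\varphi_r\le C2^{-k}(q_k+\mu)$ and $\Gamma\ge s_k/2$. So $\rho(\varphi_r)\le Cc_0\Gamma$ by \eqref{e:adm2}. If $\tau>1$, then $\rho(\varphi_r)\le2\tau\rho(\mu)\le2c_0\Gamma$, by \eqref{e:adm2} with $k=0$. In both cases Lemma \ref{l:contact} gives
\begin{equation}\label{e:upper}
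\mathcal D\le Cc_0\Gamma.
\end{equation}

\emph{Step 3. Dissipation at the scale $r$.} Since $v(x)-v(y)=\varphi(\xi)$, we have
\[ G_1(w)+G_2(w+\xi)=\varphi(\xi+w)+\varphi(w)-\varphi(\xi)\ge h\eps\qquad\text{if }|w|>r. \]
We integrate over $r<|w|<2r$, where $|w|$ and $|w+\xi|$ are at most $3r$. This gives
\begin{equation}\label{e:lower1}
\mathcal D\ge c\tau\eps.
\end{equation}

\emph{Step 4. Dissipation from the longer increments.} Let $E(w)=W_z(x,y)-W_z(x+w,y+w)$. Then $E\ge0$ and $G_1+G_2=E+\delta\varphi(\xi,\cdot)$. For every integer $N\ge1$, inequality \eqref{e:claim} holds at time $t$ for the step $Nz$. Thus
\[ \sum_{j=0}^{N-1}W_z(x+w+jz,y+w+jz)=W_{Nz}(x+w,y+w)\le Nh\,\Phi(Nh,r,t). \]
In other words,
\[ \frac1N\sum_{j=0}^{N-1}E(w+jz)\ge h\big(\psi(\tau)-\psi(N\tau)\big)\qquad\text{for all }w. \]
Given $\ell\ge4h$, we choose $N$ with $\ell/4\le Nh\le\ell/2$ and integrate over $w\in B_{\ell/2}$. We obtain
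\[ \int_{B_\ell}E\dd w\ge c\,\ell^nh\big(\psi(\tau)-\psi(\ell/4r)\big). \]
By Fubini's theorem,
\begin{align*}
\int_{\R^n}\frac{E(w)}{|w|^{n+1}}\dd w&=(n+1)\int_0^\infty\ell^{-n-2}\int_{B_\ell}E\dd w\dd\ell\\
&\ge c\tau\int_\tau^\infty\frac{\psi(\tau)-\psi(s)}{s^2}\dd s=c\tau\int_\tau^\infty\frac{|\psi'(s)|}{s}\dd s.
\end{align*}
The left hand side is at most $\mathcal D+\mathcal N$. Together with \eqref{e:N}, \eqref{e:upper} and \eqref{e:lower1}, this gives $\Gamma\le C(\mathcal D+\mathcal N)\le Cc_0\Gamma$. We fix $c_0$ so small that this is a contradiction.
\end{proof}

The hypotheses on $\rho$ are needed only to find admissible numbers.

\begin{lemma}[admissible numbers]\label{l:adm}
If \eqref{e:yw} and \eqref{e:dini} hold, then there is an admissible $\mu$ for every $\eps\in(0,L]$. If $\rho(r)\le Kr^\beta$ on $[0,L]$, we can choose it so that
\[ \eps/\mu\le C\eps^{-\frac{1-\beta}{2\beta-1}}\quad\text{if }\tfrac12<\beta<1,\qquad
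\eps/\mu\le e^{C/\eps}\quad\text{if }\beta=\tfrac12, \]
with $C$ independent of $\eps$.
\end{lemma}

\begin{proof}
Let $d_k=2\rho(2^{-k})/c_0$. By \eqref{e:dini}, there is a $k_1$ such that $\sum_{k\ge k_1}d_k\le\frac12\min(c_0\eps,1)$. Note that $s_0=\eps$ and $s_{k+1}=(s_k+q_k)/2$. We define recursively
\[ p_k=2^{k-1}\sigma(c_0s_k),\qquad q_k=0\ \text{ for }k<k_1,\qquad q_k=\min(p_k,d_k)\ \text{ for }k\ge k_1. \]
Then $\mu=\min(c_0\eps/2,\inf_kp_k)$ satisfies \eqref{e:adm1} and \eqref{e:adm2}. We must show that $\mu>0$.

If $q_m=d_m$ for some $m$, then $c_0s_{m+1}\ge\rho(2^{-m})$. Hence $p_{m+1}\ge1$ and $q_{m+1}=d_{m+1}$. By induction $p_k\ge1$ for all $k>m$, so $\mu>0$.

Suppose that there is no such $m$. Then $q_k=p_k$ for all $k\ge k_1$, and $g_k=2^ks_k$ satisfies
\begin{equation}\label{e:riccati}
g_{k+1}-g_k=\frac{g_k^2}{2}\,\frac{\sigma(c_0s_k)}{s_k^2}.
\end{equation}
Since $q_k\to0$, also $s_k\to0$. So the intervals $[s_{k+1},s_k]$, taken over those $k\ge k_1$ with $s_{k+1}<s_k$, cover $(0,s_{k_1})$. For such $k$ we have $s_{k+1}\ge s_k/2$ and $g_{k+1}\le2g_k$. Therefore
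\[ \int_{s_{k+1}}^{s_k}\frac{\sigma(c_0s)}{s^3}\dd s\le\frac32\,\frac{\sigma(c_0s_k)}{s_k^2}\le6\left(\frac1{g_k}-\frac1{g_{k+1}}\right). \]
The sequence $g_k$ is non decreasing, so the right hand side is summable. But by Fubini's theorem
\begin{equation}\label{e:fubini}
\int_0^1\frac{\sigma(s)}{s^3}\dd s=\frac12\int_0^{\sigma(1)}\left(\frac1{\rho(r)^2}-1\right)\dd r,
\end{equation}
and this is infinite by \eqref{e:yw}. This contradiction proves the first statement.

For $\beta=1/2$ we apply the construction to the modulus $Kr^{1/2}$, with $k_1\le C/\eps$. Let $m$ be the first index with $q_m=d_m$, and let $\nu=c_0^2/(2K^2)$. Then $p_k=\nu2^{-k}g_k^2$. For $k_1\le k<m$, equation \eqref{e:riccati} reads $g_{k+1}=g_k+\nu g_k^2$, and $p_k\le d_k$ gives $g_k\le C2^{k/4}$. We start from $g_{k_1}=\eps$. As long as $g_k\le1/\nu$, the number $1/g_k$ drops by at least $\nu/2$ at each step. After that, $g_k$ at least doubles at each step. It follows that $m\le C/\eps$. Since $p_k\ge\nu2^{-m}\eps^2$ for $k\le m$, we get $\eps/\mu\le e^{C/\eps}$.

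For $\beta>1/2$ we make a direct choice. Let $\mu=2^{-m}\eps$, $q_k=0$ for $k<m$, and $q_k=\mu2^{\beta(m-k)}$ for $k\ge m$. Then $q_k\le\mu$ and $s_k\ge\frac12\mu2^{\beta(m-k)}$ for all $k$. So \eqref{e:adm1} holds when $m$ exceeds a constant, and \eqref{e:adm2} holds when $\eps^{1-\beta}2^{(2\beta-1)m}\ge4K/c_0$. We take the least $m$ with both properties.
\end{proof}

\section{$C^1$ regularity}\label{s:c1}

\begin{thm}[continuity of the gradient]\label{t:gradient}
Let $u$ be the solution of \eqref{e:general} with bounded $L$-Lipschitz initial data. Assume that $H$ satisfies \eqref{e:H} for a modulus $\rho$ which satisfies \eqref{e:yw} and \eqref{e:dini}. Then $u$ is differentiable in $x$ for $t>0$, and
\begin{equation}\label{e:modulus}
|\grad u(x,t)-\grad u(y,s)|\le\omega\left(\frac{|x-y|+s-t}{t}\right)\qquad\text{for }0<t\le s.
\end{equation}
Here $\omega$ is a non decreasing function with $\omega(0+)=0$, which depends only on $\rho$, $L$, $A$, $n$, $\lambda$ and $\Lambda$. If $\rho(r)=Kr^\beta$ with $1/2\le\beta<1$, then $\omega\le C\omega_\beta$ near zero, with $\omega_\beta$ as in \eqref{e:omega}.
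\end{thm}

\begin{proof}
We can assume that $u$ is regular. Let $\eps_j=2^{-j-1}L$, and let $\kappa_j\le1/2$ be the corresponding numbers given by Lemmas \ref{l:adm} and \ref{l:key}. Given $t>0$, we set
\[ t_0=t/2,\qquad R_0=t/4,\qquad t_{j+1}=t_j+R_j,\qquad R_{j+1}=\kappa_jR_j. \]
Then $t_j\le t$ for all $j$. Since $4\eps_0=2L$, we can apply Lemma \ref{l:key} inductively. It gives
\[ |\grad u(x,t)-\grad u(y,t)|\le4\eps_j\qquad\text{if }|x-y|\le\tfrac t4\kappa_0\cdots\kappa_{j-1}. \]
This is \eqref{e:modulus} for $s=t$, with some function $\omega_0$. In the H\"older case, Lemma \ref{l:adm} bounds $\sum_{i<j}|\log\kappa_i|$ by $C\eps_j^{-(1-\beta)/(2\beta-1)}$ if $\beta>1/2$, and by $e^{C/\eps_j}$ if $\beta=1/2$. Thus $\omega_0\le C\omega_\beta$ near zero.

For $0<h\le t$, we compare $\grad u$ with incremental quotients of step $r=\sqrt{ht}$ and use \eqref{e:mixed}. We get
\[ |\grad u(x,t+h)-\grad u(x,t)|\le2\omega_0\big(\sqrt{h/t}\big)+C(h/t)^{3/8}. \]
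Since $\omega_\beta(\sqrt r)\le C\omega_\beta(r)$ for small $r$, the theorem follows.
\end{proof}

The function $\omega_\beta$ does not satisfy the Dini condition when $\beta\le2/3$. So \eqref{e:modulus} alone does not even show that $\I u$ is bounded. For the time derivative we use the maximum principle once more.

\begin{lemma}[estimate for $u_t$]\label{l:ut}
Assume that $\rho(r)\le Kr^\gamma$ on $[0,1]$ for some $\gamma\in(0,1]$. Let $u$ be a regular solution which satisfies \eqref{e:modulus}. Then for every $\eps\in(0,1)$ there is a $B$ such that
\[ |u_t(x,t)-u_t(y,t)|\le2\eps+B\left(\frac{|x-y|}{t}\right)^{1/2}. \]
The constant $B$ depends only on $\eps$, $\omega$, $K$, $\gamma$, $L$, $A$, $n$, $\lambda$ and $\Lambda$.
\end{lemma}

\begin{proof}
Fix $0<t_0<T$. For $h>0$, $x\ne y$ and $t_0<t\le T$, let
\[ v_h(x,t)=u(x,t+h)-u(x,t),\qquad W_h=v_h(x,t)-v_h(y,t). \]
As before, $r=|x-y|$, $\tau=h/r$ and $\zeta=r/(t-t_0)$. Let $\gamma_1=\gamma/(4n+4)$ and $\eta=\gamma\gamma_1/4$. For $B\ge1$ and $0<\delta\le1$, we define
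\[ \psi(\tau)=\frac{\eps}{1+\tau^\eta}+\delta\log(1+1/\tau),\qquad\Phi=\eps+B\zeta^{1/2}+\psi(\tau). \]
We will prove that $W_h\le h\Phi$ if $B$ is large. The lemma follows by letting $\delta$, $h$ and $t_0$ go to zero, in this order.

We have $W_h/h\le\min\{C_u,2L/\tau,C_ur^\alpha\}$. So if the inequality fails, we find a first contact point $(x,y,h,t)$ as in Step 1 of Lemma \ref{l:key}. Let $\tau_1>0$ be a small number, to be chosen independently of $B$.

Suppose that $\tau\ge\tau_1$. From $\Phi\le2L/\tau$ we get $\tau\le2L/\eps$ and $\zeta\le(2L/B\tau_1)^2$. By \eqref{e:modulus},
\[ \eps\tau_1\le W_h/r\le\omega(h/t)\le\omega(\tau\zeta). \]
This is impossible if $B$ is large in terms of $\tau_1$.

Suppose now that $\tau<\tau_1$. The constants below do not depend on $B$ or $\tau_1$. By \eqref{e:mixed}, $B\zeta^{1/2}\le\Phi\le C\tau^{-1/4}$. In particular $\zeta\le C\tau^{-1/2}$. Hence $\varphi=h\Phi$ satisfies
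\[ |\varphi_t|\le\tau\zeta\cdot B\zeta^{1/2}\le C\tau^{1/4},\qquad\mathcal N\le C\tau^{3/4},\qquad|\grad\varphi|\le C\tau^{3/4}\ \text{ in }B_{r/2}(\xi). \]
Lemma \ref{l:contact}, applied to $v_h$, gives $\mathcal D\le C\tau^{\gamma/4}$.

The functions $G_i$ are nonnegative, vanish at the origin, and have a Lipschitz constant $C_1$ in $B_{r/2}$. If $|w|\le r/4$, then $G_i\ge G_i(w)/2$ in the ball with center $w$ and radius $G_i(w)/2C_1\le|w|/2$. Therefore $(G_i(w)/|w|)^{n+1}\le C\mathcal D$. From the definition of $G_1$ we conclude that
\[ |v_h(x+w,t)-v_h(x,t)|\le C\tau^{\gamma_1}|w|\qquad\text{for }|w|\le r/4. \]
We use this bound for $|w|\le h\tau^{-\gamma_1}$, which is allowed when $\tau_1$ is small. For larger $|w|$ we use \eqref{e:mixed}. Together they give
\[ |v_h(x+w,t)-v_h(x,t)|\le C\tau^{\gamma_1/2}h^{1/4}|w|^{3/4}\qquad\text{for all }w. \]
By Lemma \ref{l:time}, $|v_h(x,t+h)-v_h(x,t)|\le Ch\tau^{2\eta}$. Using $G_2$, we get the same bound at $y$. Since $v_{2h}(\cdot,t)=v_h(\cdot,t)+v_h(\cdot,t+h)$, it follows that
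\[ 2h\,\Phi(2h,r,t)\ge W_{2h}\ge2W_h-Ch\tau^{2\eta}=2h\,\Phi(h,r,t)-Ch\tau^{2\eta}. \]
Hence $c\eps\tau^\eta\le\psi(\tau)-\psi(2\tau)\le C\tau^{2\eta}$. This is a contradiction if $\tau_1$ is small.
\end{proof}

\begin{thm}[$C^1$ regularity]\label{t:c1}
Let $u$ be the solution of \eqref{e:general} with bounded $L$-Lipschitz initial data. Assume \eqref{e:H}, \eqref{e:yw}, and $\rho(r)\le Kr^\gamma$ on $[0,1]$ for some $\gamma>0$. For example, $H$ can be any function in $C^{1/2}_{loc}$. Then $u\in C^1(\R^n\times(0,\infty))$. In the case of \eqref{e:hj}, the principal value integral $\hl u$ converges at every point with $t>0$, and the equation holds classically.
\end{thm}

\begin{proof}
Condition \eqref{e:dini} holds, so the approximations $u_j$ satisfy \eqref{e:modulus}. Let $g_j=\I u_j=\partial_tu_j+H_j(\grad u_j)$, and let $t$ range in a compact interval in $(0,\infty)$. By Lemma \ref{l:ut}, the functions $g_j(\cdot,t)$ have a common modulus of continuity $\omega_1$.

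Let $f_1$, $f_2$ be bounded $C^{1,\alpha}$ functions and $m=\norm{f_1-f_2}_{L^\infty}>0$. The function $f_1-f_2+3m\chi(|\cdot-x|/r)$ attains its global maximum at a point of $B_r(x)$. At that point $\I f_1-\I f_2\le Cm/r$.

We apply this to $u_j(\cdot,t)$ and $0$, in both orders, with $r=1$. It shows that $g_j$, and hence $\partial_tu_j$, is uniformly bounded. Then we apply it to $u_j(\cdot,t)$ and $u_j(\cdot,s)$, and we get
\[ |g_j(x,t)-g_j(x,s)|\le2\omega_1(r)+C|t-s|/r\qquad\text{for every }r>0. \]
So the functions $\partial_tu_j$ are equicontinuous in $(x,t)$, and $u\in C^1$.

In the case of \eqref{e:hj}, we find in the limit that $\hl u=-u_t-H(\grad u)$ for each $t>0$, in the sense of distributions. Both $u(\cdot,t)$ and the right hand side are bounded and uniformly continuous. For such functions the distributional definition of $\hl$ is equivalent to the uniform convergence of the truncated integrals \cite[Theorem 1.1]{K}.
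\end{proof}

\section{The one dimensional case}\label{s:oned}

\begin{thm}[continuous Hamiltonians in dimension one]\label{t:oned}
Let $n=1$, and assume \eqref{e:H} with an arbitrary modulus $\rho$. Then the solution of \eqref{e:hj} is differentiable in $x$ for $t>0$ and satisfies \eqref{e:modulus}, with $\omega$ depending only on $\rho$ and $L$. If $H$ is locally H\"older continuous with any exponent, then $u$ is a classical $C^1$ solution.
\end{thm}

\begin{proof}
The second statement follows from the first, as in Theorem \ref{t:c1}. For the first we can assume that $u$ is regular. We add a viscosity term $\nu u_{xx}$. The resulting solutions converge locally uniformly to $u$ as $\nu\to0$. Their derivatives $v$ are smooth for $t>0$, satisfy $|v|\le L$, and solve
\[ \mathcal Pv:=v_t+H(v)_x+\hl v-\nu v_{xx}=0. \]
Let $Q_R=[-R,R]\times[-R,0]$. We claim that for $0<\eps\le L$ there are $R\ge10$ and $T,\theta\in(0,1)$, depending only on $\eps$, $\rho$ and $L$, with the following property. If $\nu\le1$, and $\mathcal Pv=0$ and $|v|\le L$ in $\R\times[-R,0]$, then
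\begin{equation}\label{e:oned}
\osc_{Q_R}v\ge\eps\quad\text{implies}\quad\osc_{Q_{T/2}}v\le\osc_{Q_R}v-\theta/10.
\end{equation}
Scaling changes only $\nu$. So after a bounded number of iterations we get $\osc v\le\eps$ in $(x,t)+Q_{\kappa t}$ for all small $\nu$, where $\kappa=\kappa(\eps,\rho,L)>0$. The theorem follows by letting $\nu\to0$.

To prove \eqref{e:oned}, fix a smooth even function $\phi\ge0$ with support in $(-1/2,1/2)$ and integral one. If $\mathcal Pk$ is a constant and $k$ has oscillation at most $m$ in $x$, integration by parts gives
\begin{equation}\label{e:average}
|\partial_t(\phi*k)-\mathcal Pk|\le C\rho(m).
\end{equation}
After possibly replacing $v$ by $-v$ and $H(p)$ by $-H(-p)$, we have $\phi*v(0,0)\le\sup_{Q_R}v-\eps/2$. Let $M>\sup_{Q_R}v$. If $T$ is small, \eqref{e:average} gives
\begin{equation}\label{e:below}
\phi*v(0,t)\le M-\eps/3\qquad\text{for }-T\le t\le0.
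\end{equation}

Let $c_1$ be a small absolute constant and $\theta=2c_1\eps T$. As a barrier we use the solution of
\[ \mathcal Pk=-c_1\eps\quad\text{in }\R\times(-T,0],\qquad k(x,-T)=M+\theta\big(1-\chi(|x|/4)\big). \]
Let $f=k-M+c_1\eps(t+T)$. By the maximum principle, $0\le f\le\theta$. The derivative $k_x$ solves a linear equation in conservation form which preserves positivity, so its $L^1$ norm does not increase. Thus the total variation of $f(\cdot,t)$ is at most $2\theta$.

We take $T$ so small that $\theta\le\eps/6$ and $C\rho(\theta)\le c_1\eps/10$. By \eqref{e:average}, $\phi*f$ changes by at most $\theta/20$ during $[-T,0]$. So at every time, $f\le\theta/20$ somewhere in each of the intervals $\pm(1,2)$, and $f\ge19\theta/20$ somewhere in each of the intervals $\pm(4,5)$. These four points use up all but $\theta/5$ of the available variation. Therefore $f\le3\theta/20$ for $|x|\le1$, and $f\ge3\theta/4$ for $|x|\ge5$. In terms of $k$,
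\[ k>M\quad\text{for }|x|\ge5,\qquad k\le M-\theta/10\quad\text{in }Q_{T/2}. \]

It remains to show that $v<k$ in $[-R,R]\times[-T,0]$. Otherwise there is a first contact point $(x,t)$, with $|x|<5$ and $t>-T$. There $v=k$, $v_x=k_x$, $v_{xx}\le k_{xx}$ and $v_t\ge k_t$. The equations then give $\hl(v-k)\le c_1\eps$. On the other hand $k\ge M-\theta/2$, so $\phi*(k-v)(0,t)\ge\eps/4$ by \eqref{e:below}. Since $k-v\ge0$ in $[-R,R]$ and $k-v\ge-3L$ everywhere,
\[ \hl(v-k)(x,t)=\frac1\pi\int_\R\frac{(k-v)(y,t)}{|x-y|^2}\dd y\ge c\eps-\frac{CL}R. \]
This is a contradiction if $c_1$ is small and $R$ is large. Letting $M$ decrease to $\sup_{Q_R}v$, we obtain \eqref{e:oned}.
\end{proof}

\section{Rougher Hamiltonians. Non differentiability}\label{s:examples}

We work with $n=2$. The examples extend to $n>2$ by adding variables on which nothing depends. Given a modulus $\rho$, let
\begin{equation}\label{e:example}
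H(p)=-\tfrac12\sgn(p_1p_2)\,\rho\big(\min(|p_1|,|p_2|)\big),\qquad u_0(x)=\arctan x_1\,\arctan x_2.
\end{equation}
The function $\sgn(p_1p_2)\min(|p_1|,|p_2|)$ is $1$-Lipschitz, and the odd extension of $\rho$ has modulus of continuity $2\rho$. So $H$ satisfies \eqref{e:H} for all $p,q$.

\begin{thm}[sharpness]\label{t:examples}
Let $u$ be the solution of \eqref{e:hj} with the data \eqref{e:example}.
\begin{enumerate}
\item If \eqref{e:yw} fails, then $u(\cdot,1)$ is not differentiable at the origin.
\item If $\rho(r)=r^\beta$ with $1/2\le\beta<1$, then $\grad u(0,1)=0$ and $u(x,1)\ge c|x|\,\omega_\beta(|x|)$ for small $x$ with $x_1=x_2$.
\item If \eqref{e:dini} fails, then $u(\cdot,1)$ is not $C^1$ in any neighborhood of the origin.
\end{enumerate}
\end{thm}

We call a function \emph{doubly odd} if it is odd in $x_1$ and odd in $x_2$. By uniqueness, $u$ and its approximations $u_j$ are doubly odd. In particular they vanish on the axes. Let $D=(0,\infty)^2$, and let $P_s$ be the heat semigroup. On doubly odd functions, $P_s$ acts as the Dirichlet heat semigroup of $D$. We use the subordination formula
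\begin{equation}\label{e:bochner}
\hl f(x)=\frac1{2\sqrt\pi}\int_0^\infty\big(f(x)-P_sf(x)\big)s^{-3/2}\dd s.
\end{equation}

\begin{lemma}[comparison in the quadrant]\label{l:quadrant}
Let $w$ be bounded, continuous and doubly odd in $\R^2\times[0,1]$, and smooth in $D\times(0,1]$. Let $\Omega\subset D$ be open. Assume that $w_t+H(\grad w)+\hl w\le0$ in $\Omega\times(0,1]$, and that $w\le u$ in the rest of $D\times[0,1]$. Then $w\le u$ in $D\times[0,1]$.
\end{lemma}

\begin{proof}
Suppose not, and let $\phi=(1+|x|^2)^{1/4}$. There is a $\delta>0$ such that, for all small $\delta'$ and large $j$, the function $w-u_j-\delta t-\delta'\phi$ attains a positive maximum $m$ over $\overline D\times[0,1]$ at a point of $\Omega\times(0,1]$. The Dirichlet heat kernel of $D$ lies between zero and the heat kernel of $\R^2$. So at that time $P_s(w-u_j)\le m+\delta t+\delta'P_s\phi$ in $D$. By \eqref{e:bochner}, $\hl(w-u_j)\ge-C\delta'$ at the maximum point. Subtracting the equations there, we get
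\[ \delta\le\rho(C\delta')+C\delta'+\norm{H-H_j}_{L^\infty(B_L)}. \]
This is false for small $\delta'$ and large $j$.
\end{proof}

\begin{lemma}[two bounds for $\hl$]\label{l:bounds}
\
\begin{enumerate}
\item[(a)] Let $U$ be bounded, continuous and doubly odd, and smooth and nonnegative in $D$. Suppose that $-\lap U\le g$ in $D$, where $g\ge0$ is continuous and superharmonic in $D$. Then $\hl U\le C\sqrt{Ug}$ in $D$.
\item[(b)] Let $f=f(x_1)$ and $g=g(x_2)$ be smooth, bounded, odd, and concave on $(0,\infty)$. Then $\hl(fg)\le g\hl f+f\hl g$ in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $U-sg$ is a subsolution of the heat equation in $D$, bounded above, with nonpositive boundary values. Hence $U-P_sU\le\min(U,sg)$. In (b), we have $P_sf\le f$ and $P_sg\le g$ on $(0,\infty)$. Hence
\[ fg-P_sf\,P_sg=g(f-P_sf)+P_sf\,(g-P_sg)\le g(f-P_sf)+f(g-P_sg). \]
In both cases we conclude with \eqref{e:bochner}.
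\end{proof}

The next lemma is a counterpart of Lemma \ref{l:key}. Its hypothesis \eqref{e:reverse} is essentially the reverse of \eqref{e:adm2}.

\begin{lemma}[singular subsolutions]\label{l:sub}
There are absolute constants $C_0,c>0$ with the following property. Let $0<\eps\le1/8$ and $0\le\theta\le1$. Suppose that the numbers $q_k\ge0$ satisfy $q_0=\eps$, $\sum_{k\ge1}2^kq_k\le\eps$, and
\begin{equation}\label{e:reverse}
\rho\big(2^{-k}(q_k+\eps\theta)\big)\ge C_0\eps2^{-k}\qquad\text{for all }k\ge0.
\end{equation}
Then $u(x,1)\ge c\eps|x|^{1+\theta}$ when $x_1=x_2$ and $|x|\le1$.
\end{lemma}

\begin{proof}
All constants in this proof are absolute, and all inequalities are in $D$. Let $r=|x|$ and $Y=x_1x_2/r^2$. For $0<a\le1$, let
\[ U_a=\frac{x_1x_2}{N},\qquad N=(a^{-2}x_1^2+x_2^2)^{1/2}\ge r. \]
A computation gives
\[ U_a\le rY,\qquad\grad U_a=\frac{(x_2^3,\ a^{-2}x_1^3)}{N^3},\qquad-\lap U_a=\frac{3x_1x_2r^2}{a^2N^5}\le\frac{3Y}{a^2r}. \]
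In particular $|\grad U_a|\le2$. For $0\le t\le1$ we define
\[ R=\left(1+r^{-\theta}+\frac{1-t}r\right)^{-1},\qquad\bar R=\min\left(1,\ r^\theta,\ \frac r{1-t}\right),\qquad V_a=\tanh(RU_a). \]
Then $\bar R/3\le R\le\bar R$, $0\le rR_r\le R$, $|r^2R_{rr}|\le CR$ and $R_t\le R/r$. Moreover $rR_r\ge\theta R/2$ for $r\le1$. It follows that $V_a$ is non decreasing in $x_1$ and in $x_2$, that $\partial_tV_a\le RY$, and that
\[ V_a\le\min(1,\bar RrY)\le CV_1,\qquad-\lap V_a\le C\left(\frac{\bar RY}{a^2r}+\min(1,\bar RrY)\right). \]
For the last inequality we used $|\tanh''|\le2\tanh$ on $[0,\infty)$. Its right hand side is superharmonic, because $\lap(r^\gamma Y)=(\gamma^2-4)r^{\gamma-2}Y\le0$ for $|\gamma|\le2$. Lemma \ref{l:bounds}(a) now gives
\begin{equation}\label{e:block}
\partial_tV_a+\hl V_a\le C(a^{-1}RY+V_1).
\end{equation}

Our subsolution is
\[ w(x,t)=e^{-C_1t}\sum_{k\ge0}q_k\big(V_{2^{-k}}(x_1,x_2,t)+V_{2^{-k}}(x_2,x_1,t)\big). \]
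The series converges uniformly, and all its derivatives converge locally uniformly in $D$. We have $w\ge2\eps e^{-C_1t}V_1$, and $RY\le CV_1$ for $r\ge1$. So if $C_1$ is large, \eqref{e:block} implies
\begin{equation}\label{e:linearpart}
w_t+\hl w\le\begin{cases}C\eps RY&\text{if }r\le1,\\0&\text{if }r>1.\end{cases}
\end{equation}

Since $w$ is non decreasing in $x_1$ and $x_2$, we have $H(\grad w)\le0$. Let $r\le1$. By symmetry we can assume that $2^{-k-1}<x_1/x_2\le2^{-k}$ for some $k\ge0$. Then $Y$ is comparable to $2^{-k}$, $\partial_1U_1\ge c$ and $\partial_2U_{2^{-k}}\ge c2^{-k}$. Also $U_1\partial_2R\ge c\theta R2^{-k}$. Therefore
\[ \partial_1w\ge c\eps R,\qquad\partial_2w\ge cR2^{-k}(q_k+\eps\theta). \]
Since $q_k+\eps\theta\le2\eps$, the concavity of $\rho$ and \eqref{e:reverse} give
\[ -H(\grad w)\ge cR\,\rho\big(2^{-k}(q_k+\eps\theta)\big)\ge cC_0\eps RY. \]
In view of \eqref{e:linearpart}, $w$ is a subsolution in $D$ if $C_0$ is large.

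At $t=0$ we have $R\le\min(1,r)$. Thus
\[ w\le4\eps\min(1,x_1,x_2,x_1x_2)=4\eps\min(1,x_1)\min(1,x_2)\le u_0. \]
By Lemma \ref{l:quadrant}, $u\ge w$. At $t=1$ we have $R\ge r^\theta/2$ for $r\le1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:examples}]
Let $p_k=2^k\sigma(C_0\eps2^{-k})$. Condition \eqref{e:reverse} says that $q_k+\eps\theta\ge p_k$.

\emph{Part 1.} If \eqref{e:yw} fails, the integral in \eqref{e:fubini} is finite. So for small $\eps$,
\[ \sum_{k\ge0}2^kp_k\le C\eps^2\int_0^{2C_0\eps}\frac{\sigma(s)}{s^3}\dd s\le\eps. \]
We apply Lemma \ref{l:sub} with $\theta=0$ and $q_k=p_k$ for $k\ge1$. We get $u(x,1)\ge c\eps|x|$ on the diagonal near the origin. Since $u$ vanishes on both axes, it is not differentiable there.

\emph{Part 2.} By Theorem \ref{t:gradient} and symmetry, $\grad u(0,1)=0$. We now have $2^kp_k=(C_0\eps)^{1/\beta}2^{k(2\beta-1)/\beta}$. For small $\eps$, let $m\ge0$ be the largest integer with $\sum_{k\le m}2^kp_k\le\eps$. We take $\theta=2^{-m}$, $q_k=p_k$ for $1\le k\le m$, and $q_k=0$ for $k>m$. The sequence $p_k$ decreases, so $p_k\le p_m\le\eps\theta$ for $k>m$. Thus Lemma \ref{l:sub} applies. By the maximality of $m$,
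\[ 1/\theta\ge c\eps^{-\frac{1-\beta}{2\beta-1}}\quad\text{if }\beta>\tfrac12,\qquad1/\theta\ge ce^{c/\eps}\quad\text{if }\beta=\tfrac12. \]
Given a small $x$, we choose $\eps=c'\omega_\beta(|x|)$ with a small constant $c'$. Then $|x|^\theta\ge1/e$, and the lower bound follows.

\emph{Part 3.} The harmonic extension of $\arctan(s/a)$ is $\arctan(s/(a+y))$. Hence
\[ \hl\arctan(s/a)=\frac s{a^2+s^2}. \]
For $a=1$ and $s>0$ this is at most $\arctan s$. By Lemma \ref{l:bounds}(b), $e^{-2t}u_0$ is a subsolution in $D$. Therefore
\begin{equation}\label{e:basic}
u\ge e^{-2}u_0\qquad\text{in }D\times[0,1].
\end{equation}

Fix $\ell\in(0,1)$, and let $0<\eta\le\ell/10$. The numbers $d_k=\rho(2^{-k})-\frac12\rho(2^{1-k})$ are nonnegative and tend to zero. Their sum is infinite because \eqref{e:dini} fails. So there is a finite set $J$ of indices, with $2^{-k}\le\eta$ for $k\in J$, such that $1\le\eta^2\sum_Jd_k\le2$. Let
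\[ S(s)=\eta\arctan s+\eta^2\sum_{k\in J}d_k2^{-k}\arctan(2^ks). \]
Then $S'(0)\ge1$, and $S(s)\le\min(3s,5\eta)\le4\arctan s$ for $s>0$. For $0<s\le1$ we have $S\ge\eta s/2$, $S'\ge\eta/2\ge S/10$, and
\[ \hl S\le S+\eta^2\Big(s\sum_{s\le2^{-k}\le1}2^kd_k+\frac1s\sum_{2^{-k}<s}2^{-k}d_k\Big)\le S+3\eta^2\rho(s)\le S+6\eta\rho(S). \]
Here the first sum telescopes and is at most $\rho(s)/s$. In the second we used $d_k\le\rho(s)$.

We now define
\[ w(x,t)=\tfrac1{16}e^{-2}(\ell+t)\,S(x_1)\arctan(x_2/\ell),\qquad\Omega=(0,1)^2. \]
In $\Omega\times(0,1]$, by Lemma \ref{l:bounds}(b),
\[ w_t+\hl w\le C_\ell\,x_2\big(S+\eta\rho(S)\big),\qquad\min(\partial_1w,\partial_2w)\ge c_\ell\,x_2S, \]
with constants $C_\ell$ and $c_\ell\in(0,1)$ depending only on $\ell$. Thus $-H(\grad w)\ge\frac12c_\ell x_2\rho(S)$. Since \eqref{e:dini} fails, $\rho(s)/s\to\infty$ as $s\to0$. Since $S\le5\eta$, the function $w$ is a subsolution in $\Omega$ if $\eta$ is small.

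Note that $\ell\arctan(x_2/\ell)\le\arctan x_2$ for $x_2>0$, and $\arctan(x_2/\ell)\le2\arctan x_2$ for $x_2\ge1$. With the upper bounds for $S$, this gives $w\le e^{-2}u_0$ in $D$ whenever $t=0$, $x_1\ge1$ or $x_2\ge1$. By \eqref{e:basic} and Lemma \ref{l:quadrant}, $u\ge w$ in $D\times[0,1]$.

In particular $u(x_1,\ell,1)\ge cS(x_1)$ for $x_1>0$, with $c$ absolute. If $u(\cdot,1)$ were $C^1$ near the origin, we would get $\partial_1u(0,\ell,1)\ge c$ for all small $\ell$. This contradicts $\partial_1u(0,0,1)=0$.
\end{proof}

\end{document}
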